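# A substitution formula for the canonical basis of a quiver with loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every simple perverse sheaf in Lusztig's algebra of a quiver with loops in terms of canonical bases of quivers without loops. It is obtained, in exactly one way, by substituting Schur functions and noncommutative monomials into a multilinear Kac–Moody canonical basis element. The same formula defines an integral, almost orthonormal basis of the negative half of every symmetrizable quantum Borcherds–Bozec algebra. We use it to extend the invariance theorem of Li and Lin to the whole Lusztig algebra, with a converse. We also obtain the conjectures of Li–Lin and Kang–Schiffmann on global crystal bases, and decompose the Kang–Schiffmann sheaves into simple ones.

## 1. Introduction

Put $q=v^{-1}$ and $\mathcal A=\mathbb Z[q,q^{-1}]$. Let $\mathcal O\subset\mathbb Q(q)$ be the ring of functions regular at $0$.

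For a quiver $Q$, let $\mathcal K(Q)$ be Lusztig's $\mathcal A$-algebra of complexes on the representation spaces of $Q$, as in [LL, §6.1]. It has a basis $\mathcal P(Q)$ of simple perverse sheaves. Let $L_{i,n}\in\mathcal P(Q)$ be the sheaf of weight $ni$ supported at $0$. We take vertex sets to be finite; the countable case follows weight by weight.

### 1.1. Previous results

Lusztig [Lu2] treated quivers with one vertex. Kang and Schiffmann [KS] realized the negative half of a quantum Borcherds algebra as the subalgebra generated by the $L_{i,1}$, and gave it a basis of *semisimple* perverse sheaves. They conjectured that this is the global basis of Jeong, Kang and Kashiwara [JKK], and proved it when no vertex has exactly one loop.

Li and Lin [LL, §6.3] proved that the Kang–Schiffmann basis does not depend on the positive number of loops at each imaginary vertex. In [LL, §8] they conjectured the same for the global basis and asked for a symmetrizable version. They also proved in many cases that the $L_{i,n}$ generate Lusztig's algebra. Bozec [Bo1] proved generation for all quivers and found a presentation of $\mathcal K(Q)$.

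For the resulting Borcherds–Bozec algebras, crystal and global bases were constructed from primitive generators in [Bo2, FKKT, FHKK]. A class of these algebras is categorified in [KKT].

The paper [FHKK] identifies its global basis with the image of $\mathcal P(Q)$ under the automorphism replacing the generators by primitive ones. For quivers without one-loop vertices, Theorem B(1) below can also be deduced from that result. At one-loop vertices the identification needs modification. For the Jordan quiver in degree $2$, the two simple perverse sheaves add up to the symmetric function $p_1^2$, which the automorphism fixes, whereas the global basis is $\{p_2/2,\ p_1^2/2\}$. Theorem C(2) gives the comparison in all cases.

### 1.2. Definitions

A *datum* is a set $I$ with a symmetric $\mathbb Z$-valued bilinear form on $\mathbb Z[I]$ such that:

- $(i,i)$ is even, and $(i,i')\le0$ for $i\ne i'$;
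- $2(i,i')/(i,i)\in\mathbb Z$ whenever $(i,i)>0$.

Put $R=\{i:(i,i)>0\}$ and $J=I\setminus R$. Call $j\in J$ *isotropic* if $(j,j)=0$. A quiver gives a datum through its symmetric Euler form. Then $R$ consists of the vertices without loops, and the isotropic vertices are those with one loop.

Let $U$ be the $\mathbb Q(q)$-algebra with generators $\theta_i$ of weight $i$ ($i\in R$) and $x_{j,l}$ of weight $lj$ ($j\in J$, $l\ge1$), and the following relations. For $y$ of weight $|y|$, put $\mathrm{ad}_i(y)=\theta_iy-q^{(i,|y|)}y\theta_i$. We impose the quantum Serre relation
$$\mathrm{ad}_i^{\,1-2(i,|y|)/(i,i)}(y)=0\tag{1}$$
for each $i\in R$ and each generator $y\ne\theta_i$. We also require $x_{j,l}$ and $x_{j',l'}$ to commute when $(j,j')=0$.

Let $U_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the divided powers $\theta_i^{(n)}$ and the $x_{j,l}$. The bar involution fixes the generators and inverts $q$. For a quiver, Bozec's theorem identifies $U_{\mathcal A}$ with $\mathcal K(Q)$ by $\theta_i^{(n)}\mapsto L_{i,n}$ and $x_{j,l}\mapsto L_{j,l}$.

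For $j\in J$, let $A_j$ be the subring generated over $\mathbb Z$ by the $x_{j,l}$. It has a $\mathbb Z$-basis $S_j=\bigsqcup_{l\ge0}S_{j,l}$, graded by degree:

- If $(j,j)<0$, then $A_j$ is a free ring, and $S_j$ is the set of monomials.
- If $(j,j)=0$, then $A_j$ is the ring of symmetric functions with $x_{j,l}=h_l$, and $S_j$ is the set of Schur functions.

In both cases a product of elements of $S_j$ is a nonempty sum of elements of $S_j$.

A *family* $\alpha=(\alpha_k)_{k\in F}$ is a finite collection of weights $\alpha_k=l_kj_k$ with $l_k\ge1$ and $j_k\in J$. We call $j_k$ the *colour* of $k$. Define an ordinary Cartan datum on $R\sqcup F$ by
$$i\cdot i'=(i,i'),\qquad i\cdot k=(i,\alpha_k),\qquad k\cdot m=(\alpha_k,\alpha_m)\ \ (k\ne m),\qquad k\cdot k=2 .$$
Let $\mathbf f_\alpha$ be the negative half of its quantum group, with generators $\theta_i$ ($i\in R$) and *variables* $X_k$ ($k\in F$). Let $T_\alpha$ be the part of $\mathbf f_\alpha$ of degree exactly one in each variable. Let $B_\alpha$ be the part of the canonical basis lying in $T_\alpha$.

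For $b\in T_\alpha$ and elements $a_k\in U$ of weight $\alpha_k$, the substitution $X_k\mapsto a_k$ gives an element $b(\mathbf a)\in U$. We check in §2.3 that it is well defined.

**Definition.** An element $b\in B_\alpha$ is *reduced* if $b\notin\mathbf f_\alpha X_kX_m\mathbf f_\alpha$ for all $k\ne m$ of the same colour. A *label* is a triple $\varphi=(\alpha,b,\mathbf a)$ with $b\in B_\alpha$ reduced and $a_k\in S_{j_k,l_k}$. Labels and reduced pairs $(\alpha,b)$ are taken up to renaming the index set $F$. Write $\mathfrak B$ for the set of labels, and put $[\varphi]=b(\mathbf a)$.

### 1.3. Results

**Theorem A.** *For every datum, the elements $[\varphi]$, $\varphi\in\mathfrak B$, are distinct and bar-invariant, and form an $\mathcal A$-basis $\mathbf B$ of $U_{\mathcal A}$. For each of the bilinear forms of §2.1,*
$$([\varphi],[\psi])\in\delta_{\varphi\psi}+q\mathcal O.$$
*If the datum comes from a quiver $Q$, then $\mathbf B=\mathcal P(Q)$.*

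**Example.** Let $Q$ have a vertex $i$ without loops, joined by one arrow to a vertex $j$ with one loop. Consider the weight $2i+2j$.

- The family $(2j)$ has the reduced elements $\theta^{(2)}X$, $\theta X\theta$ and $X\theta^{(2)}$.
- The family $(j,j)$ gives type $A_3$. Its reduced elements are $X_1\theta^{(2)}X_2$ and the renaming $X_2\theta^{(2)}X_1$.

So there are seven simple perverse sheaves:
$$\theta^{(2)}s_\lambda,\quad \theta s_\lambda\theta,\quad s_\lambda\theta^{(2)}\quad(\lambda\vdash2),\qquad x_{j,1}\theta^{(2)}x_{j,1}.$$

Call two data on $I$ *equivalent* if they have the same $R$, the same values $(i,i')$ for $i\in R$ and $i'\in I$, and the same set of pairs $j,j'\in J$ with $(j,j')=0$. The case $j=j'$ is included.

**Theorem B.**

1. *Equivalent data have the same algebra $U$ and the same basis $\mathbf B$.*
2. *For quivers $Q,Q'$ on $I$, the following are equivalent:*
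   - (a) *their data are equivalent;*
   - (b) *some weight-preserving algebra isomorphism $\mathcal K(Q)\to\mathcal K(Q')$ carries $\mathcal P(Q)$ onto $\mathcal P(Q')$;*
   - (c) *$\mathcal K(Q)$ and $\mathcal K(Q')$ have the same rank in every weight.*
3. *Let $Q'$ be obtained from $Q$ by deleting arrows with both ends in $J$, leaving at least one loop at each vertex of $J$. Then $L_{i,n}\mapsto L_{i,n}$ defines a surjection $\mathcal K(Q)\to\mathcal K(Q')$. It sends each simple perverse sheaf to a nonempty sum of unshifted simple perverse sheaves.*

**Theorem C.**

1. *The global basis of [JKK] consists of the elements $b\big((x_{j_k,1}^{\,l_k})_k\big)$, one for each reduced pair $(\alpha,b)$. It does not depend on the imaginary diagonal entries of the datum. For every quiver it equals the Kang–Schiffmann basis.*
2. *The global basis of [FHKK] is given by the formula of Theorem A, with each $S_j$ replaced by the basis $S'_j$ of normalized monomials in the primitive generators (§7.2).*

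Part (1) contains the conjectures of Li–Lin and Kang–Schiffmann. These two assertions need only a short observation together with [LL] and [KS].

Theorem A then decomposes each Kang–Schiffmann sheaf into simple ones. In each isotropic variable, expand $x_{j,1}^l=\sum_{\lambda\vdash l}d_\lambda s_\lambda$, where $d_\lambda$ is the number of standard tableaux of shape $\lambda$. In particular, the sheaf is simple exactly when $l_k=1$ for every $k$ of isotropic colour.

Our use of almost orthonormality follows Lusztig and Kashiwara. Auxiliary Kac–Moody vertices are familiar from the framing and thickening constructions for tensor products [Li, FH].

## 2. Preliminaries

### 2.1. Bilinear forms

Give $U\otimes U$ the product $(y\otimes z)(y'\otimes z')=q^{-(|z|,|y'|)}yy'\otimes zz'$. We use the following facts from [Bo1, §2] and [FKKT, §§1–2].

There is an algebra homomorphism $r:U\to U\otimes U$ with
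$$r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i,\qquad r(x_{j,l})=\sum_{m+n=l}q^{-(j,j)mn/2}\,x_{j,m}\otimes x_{j,n},$$
where $x_{j,0}=1$. For any choice of $\tau_i,\tau_{j,l}\in\mathbb Q(q)\cap(1+q\mathbb N[[q]])$, there is a symmetric bilinear form on $U$ for which distinct weight spaces are orthogonal and
$$(1,1)=1,\quad(\theta_i,\theta_i)=\tau_i,\quad(x_{j,l},x_{j,l})=\tau_{j,l},\quad (y,zz')=(r(y),z\otimes z').$$
Fix such a form. Since $(j,j)\le0$, we have
$$r(A_j)\subset\mathbb Z[q]\,(A_j\otimes A_j).\tag{2}$$

The next lemma is the known one-vertex case; compare [Lu2].

**Lemma 1.** *For $a,a'\in S_j$ we have $(a,a')\in\delta_{aa'}+q\mathcal O$.*

*Proof.* For a composition $c$, put $x_c=x_{j,c_1}x_{j,c_2}\cdots$. Iterating $r$ gives
$$(x_c,x_{c'})=\sum_M q^{-(j,j)N(M)/2}\prod_{s,t}\tau_{j,m_{st}}.$$
Here $\tau_{j,0}=1$, the sum runs over $\mathbb N$-matrices $M=(m_{st})$ with row sums $c$ and column sums $c'$, and
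$$N(M)=\sum_{s,\ t<t'}m_{st}m_{st'}+\sum_{s<s',\ t}m_{st}m_{s't}+2\sum_{s<s',\ t>t'}m_{st}m_{s't'}.$$
We have $N(M)=0$ exactly when $c=c'$ and $M$ is diagonal. This proves the lemma when $(j,j)<0$.

When $(j,j)=0$, the value at $q=0$ is the number of matrices $M$. This is the Hall inner product $\langle h_c,h_{c'}\rangle$, for which the Schur functions are orthonormal [Mac, I.4, I.6]. ∎

### 2.2. Kashiwara operators

Let $p$ be a vertex of an ordinary Cartan datum, or let $p\in R$ in the case of $U$. Write $\theta_p$ for its generator. Let $\partial_p$ be the linear map sending $\theta_p$ to $1$ and the other generators to $0$, with
$$\partial_p(yz)=\partial_p(y)z+q^{-(p,|y|)}y\,\partial_p(z).$$
Every $y$ is uniquely of the form $\sum_n\theta_p^{(n)}y_n$ with $\partial_py_n=0$. Put
$$\tilde f_py=\sum_{n\ge0}\theta_p^{(n+1)}y_n,\qquad \tilde e_py=\sum_{n\ge1}\theta_p^{(n-1)}y_n.$$
A linear map commuting with $\partial_p$ and with left multiplication by $\theta_p$ also commutes with $\tilde e_p$ and $\tilde f_p$.

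Let $B$ be the canonical basis of $\mathbf f_\alpha$, and let $\mathcal L=\mathcal OB$. We use these standard facts [Ka1, Ka2, GL, Lu1].

- **(K1)** $B$ is an $\mathcal A$-basis of the integral form, and its elements are bar-invariant. Consequently a bar-invariant integral element congruent to $b\in B$ modulo $q\mathcal L$ equals $b$.
- **(K2)** The elements $\tilde f_{p_1}\cdots\tilde f_{p_n}1$ span $\mathcal L$. Their classes modulo $q\mathcal L$ are exactly the classes of the elements of $B$. The operators $\tilde e_p,\tilde f_p$ preserve $\mathcal L$. Modulo $q\mathcal L$ they induce maps $e_p:B\to B\cup\{0\}$ and $f_p:B\to B$, with $e_pf_pb=b$, and $f_pe_pb=b$ if $e_pb\ne0$. In particular, every $b\ne1$ has $e_pb\ne0$ for some $p$.
- **(K3)** The anti-automorphism fixing the generators preserves $B$. Hence (K2) also holds for the right-handed operators, which we mark with a star.

By (K1) and (K2), canonical bases are compatible with passing to a subset of the vertices.

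If $y$ does not involve $X_k$, then $\tilde f_ky=X_ky$. If $y$ has degree one in $X_k$, then $\tilde e_ky=\partial_ky$. Thus (K1) and (K2) give
$$X_kB_{\alpha\setminus k}=\{b\in B_\alpha:e_kb\ne0\}=B_\alpha\cap X_k\mathbf f_\alpha.\tag{3}$$
We say that these elements *start with* $X_k$.

A *word* for $\alpha$ is a composite of operators $\tilde f_i$ ($i\in R$) and left multiplications by variables, in which each variable occurs exactly once. By (K2), the elements $w(1)$, for $w$ a word, span $\mathcal L_\alpha:=\mathcal OB_\alpha$. Their classes modulo $q\mathcal L_\alpha$ are exactly those of $B_\alpha$.

### 2.3. Substitutions

Let $M_\alpha\subset\mathbf f_\alpha$ be the part of degree at most one in each variable. The algebra $\mathbf f_\alpha$ is presented by the quantum Serre relations [Lu1, §33.1]. Those of degree at most one in each variable are:

- the relations among the $\theta_i$;
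- relation (1) for $y=X_k$;
- $X_kX_m=X_mX_k$ when $k\cdot m=0$.

Suppose that elements $y_k$ of $U$, or of some $\mathbf f_\beta$, satisfy these relations. Suppose also that each $y_k$ is homogeneous, involves no $\theta_i$, and has $(i,|y_k|)=i\cdot k$ for all $i\in R$. Then $\theta_i\mapsto\theta_i$, $X_k\mapsto y_k$ defines a linear map on $M_\alpha$, which we call a *substitution*. For $i\in R$ it commutes with multiplication by $\theta_i$ on either side, and with $\partial_i$ and $\partial_i^*$. It therefore commutes with $\tilde e_i,\tilde f_i,\tilde e_i^*,\tilde f_i^*$.

The identity
$$\mathrm{ad}_i(yz)=\mathrm{ad}_i(y)z+q^{(i,|y|)}y\,\mathrm{ad}_i(z)$$
shows that if $y$ and $z$ satisfy (1), then so does $yz$. This gives two kinds of substitution.

*Evaluation.* We may send each $X_k$ to any $a_k\in U$ of weight $\alpha_k$. This defines $b(\mathbf a)$, which is multilinear in the $a_k$.

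*Splitting.* Let $k\ne m$ have the same colour. Form $\alpha'$ by replacing them with one index $p$ of weight $\alpha_k+\alpha_m$. Sending $X_p$ to $X_kX_m$ and fixing the other variables gives $s_{km}:M_{\alpha'}\to M_\alpha$. Considering monomials, we see that
$$s_{km}(T_{\alpha'})=T_\alpha\cap\mathbf f_\alpha X_kX_m\mathbf f_\alpha.\tag{4}$$

## 3. Reduced elements

**Lemma 2.** *Let $\sigma:M_\alpha\to M_\beta$ be a substitution sending each variable to a product of variables, so that each variable of $\beta$ is used exactly once. Then $\sigma(\mathcal L_\alpha)\subset\mathcal L_\beta$ and $\sigma(B_\alpha)\subset B_\beta$. Moreover, $\sigma$ commutes with $e_i$ and $f_i$ for $i\in R$.*

*Proof.* For each word $w$ for $\alpha$, we have $\sigma(w(1))=w'(1)$ for a word $w'$ for $\beta$. So $\sigma(\mathcal L_\alpha)\subset\mathcal L_\beta$, and for $b\in B_\alpha$ the element $\sigma(b)$ is congruent to an element of $B_\beta$. It is integral and bar-invariant, so it lies in $B_\beta$ by (K1). The last assertion holds because $\sigma$ commutes with $\tilde e_i$ and $\tilde f_i$. ∎

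By (4) and Lemma 2, an element $b\in B_\alpha$ is non-reduced exactly when $b=s_{km}(c)$ for some splitting and some $c\in B_{\alpha'}$. So the non-reduced elements, together with $0$, are stable under $e_i$ and $f_i$ for $i\in R$. These operators are mutually inverse partial bijections, so the same holds for the reduced elements. We obtain operators $e_i,f_i$ on labels by acting on $b$. We set $[0]=0$.

The next lemma is the main step.

**Lemma 3.** *Let $k\in F$ have colour $j$, and let $b\in B_{\alpha\setminus k}$. Then $X_kb$ is reduced if and only if $b$ is reduced and starts with no variable of colour $j$.*

*Proof.* The conditions are clearly necessary. Conversely, suppose that $X_kb$ is not reduced.

If $X_kb\in\mathbf f_\alpha X_mX_n\mathbf f_\alpha$, where $m,n\ne k$ have the same colour, then applying $\partial_k$ shows that $b$ is not reduced.

Otherwise $X_kb=s(c)$, where $c\in B_{\alpha'}$ and the splitting $s$ sends $X_p$ to $X_kX_m$ or to $X_mX_k$, with $m$ of colour $j$. We show that $b$ starts with $X_m$.

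Apply operators $e_t^*$ with $t\ne p$ to $c$ for as long as some result is nonzero. We reach a canonical basis element of degree one in $X_p$ that is killed by all these operators. It is then not killed by $e_p^*$. By the right-handed form of (3), it equals $uX_p$ for a canonical basis element $u$ not involving $X_p$. Therefore
$$c\equiv w(uX_p)\pmod{q\mathcal L_{\alpha'}},$$
where $w$ is a composite of operators $\tilde f_i^*$ ($i\in R$) and right multiplications by the variables absent from $uX_p$, each used once.

Put $D=\partial_k\circ s$. The operator $\partial_k$ commutes with $\partial_i^*$ and with right multiplication by every generator other than $X_k$. Hence $D$ commutes with $w$. Also $D(\mathcal L_{\alpha'})\subset\mathcal L$, by Lemma 2 and because $\partial_k=\tilde e_k$ on $T_\alpha$. Finally,
$$D(uX_p)=q^d\,uX_m,\qquad d\ge-k\cdot|u|\ge0.$$
Thus
$$b=D(c)\equiv q^d\,w(uX_m)\pmod{q\mathcal L}.$$

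Since $w(uX_m)\in\mathcal L$ and $b\notin q\mathcal L$, we have $d=0$. So every vertex occurring in $u$ is orthogonal to $k$. It is then orthogonal to $m$, because $\alpha_m$ is proportional to $\alpha_k$. Hence $uX_m=X_mu$.

Left multiplication by $X_m$ commutes with $w$, so $b\equiv X_mw(u)$ modulo $q\mathcal L$. By (K3), $w(u)$ is congruent to a canonical basis element $b'$. By (3), $b=X_mb'$. ∎

Let $\mathfrak B^j$ be the set of labels whose element $b$ starts with no variable of colour $j$. For $a\in S_j$ and $\chi=(\alpha,b,\mathbf a)\in\mathfrak B^j$, define $a\star\chi$ as follows. Put $1\star\chi=\chi$. If $a\ne1$, adjoin an index $k$ of weight $|a|$, replace $b$ by $X_kb$, and put $a_k=a$. The result is a label by Lemma 3.

**Lemma 4.** *The map $\star:S_j\times\mathfrak B^j\to\mathfrak B$ is bijective, and $[a\star\chi]=a[\chi]$. No nontrivial permutation of $F$ fixes a reduced pair $(\alpha,b)$.*

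*Proof.* Suppose $b=X_kb_1=X_mb_2$ with $k\ne m$. Applying $\partial_k$ gives $b_1\in X_m\mathbf f_\alpha$, so $b\in X_kX_m\mathbf f_\alpha$. A reduced element therefore starts with at most one variable of each colour. Together with Lemma 3, this proves bijectivity. The formula for $[a\star\chi]$ is immediate.

For the last assertion, use induction on the degree of $b$; the case $b=1$ is trivial. If $e_ib\ne0$ for some $i\in R$, then a permutation fixing $(\alpha,b)$ fixes the reduced pair $(\alpha,e_ib)$. Otherwise $b=X_kb_1$ for some $k$. The permutation fixes $k$ by the uniqueness just proved, and so it fixes the reduced pair $(\alpha\setminus k,b_1)$. ∎

Put $\Lambda=\sum_{\varphi}\mathcal O[\varphi]$. There are finitely many labels of each weight.

**Lemma 5.**

1. *For any $b\in B_\alpha$ and $a_k\in S_{j_k,l_k}$, the element $b(\mathbf a)$ is a nonempty sum of elements $[\varphi]$.*
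2. *The $[\varphi]$ are bar-invariant and span $U_{\mathcal A}$ over $\mathcal A$.*
3. *$\Lambda$ is stable under left multiplication by each $A_j$, and under $\tilde e_i,\tilde f_i$ for $i\in R$. Modulo $q\Lambda$ we have $\tilde e_i[\varphi]\equiv[e_i\varphi]$ and $\tilde f_i[\varphi]\equiv[f_i\varphi]$.*

*Proof.* (1) If $b$ is not reduced, write $b=s_{km}(c)$. Then $b(\mathbf a)$ is the evaluation of $c$ with $a_ka_m$ in the merged variable. Expand this product in $S_{j_k}$ and use induction on $|F|$.

(2) The $[\varphi]$ are integral and bar-invariant by (K1). Any monomial in the $\theta_i^{(n)}$ and $x_{j,l}$ is the evaluation of an integral monomial in some $T_\alpha$, using one variable for each factor $x_{j,l}$. Expand that monomial in $B_\alpha$ and apply (1).

(3) Stability under $A_j$ follows from Lemma 4. By (1), evaluation at $\mathbf a$ maps $\mathcal L_\alpha$ into $\Lambda$. It commutes with $\tilde e_i$ and $\tilde f_i$, so the remaining assertions follow from (K2). ∎

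## 4. Almost orthonormality

**Proposition 6.** *For all labels $\varphi,\psi$, we have $([\varphi],[\psi])\in\delta_{\varphi\psi}+q\mathcal O$.*

*Proof.* We may assume that the labels have the same weight $\nu$, and we use induction on its height. The case $\nu=0$ is trivial. Call a weight *lower* if its height is smaller than that of $\nu$.

In a lower weight $\mu$, the $[\varphi]$ form a basis whose Gram matrix is congruent to the identity. So an element $y$ of weight $\mu$ lies in $\Lambda$ exactly when $(y,\Lambda_\mu)\subset\mathcal O$, and lies in $q\Lambda$ exactly when $(y,\Lambda_\mu)\subset q\mathcal O$.

*Step 1: estimates in lower weights.* Fix $j\in J$. Let $a\in A_j$ be homogeneous of positive degree, and let $z\in\Lambda$. By Lemma 4, $az$ is an $\mathcal O$-combination of elements $[\psi]$ with $\psi\notin\mathfrak B^j$. Hence
$$([\chi],az)\in q\mathcal O\qquad\text{for }\chi\in\mathfrak B^j\text{ of lower weight.}\tag{5}$$

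For $y\in\Lambda$ of lower weight, write the part of $r(y)$ whose first factor has weight in $\mathbb Nj$ as $\sum_{c\in S_j}c\otimes y_c$. The term with $c=1$ is $1\otimes y$. For $a\in S_{j,l}$ and $z\in\Lambda$,
$$(y,az)=\sum_{c\in S_{j,l}}(c,a)(y_c,z).$$
The left side lies in $\mathcal O$, and the matrix of the $(c,a)$ is invertible over $\mathcal O$ by Lemma 1. Using (5) as well, we obtain
$$y_c\in\Lambda\ \text{ for all }c,\qquad y_c\in q\Lambda\ \text{ if }c\ne1\text{ and }y=[\chi]\text{ with }\chi\in\mathfrak B^j.\tag{6}$$

*Step 2: two labels that start with variables.* Suppose that $\varphi=a\star\chi$ and $\psi=a'\star\chi'$, where
$$a\in S_j\setminus\{1\},\quad\chi\in\mathfrak B^j,\qquad a'\in S_{j'}\setminus\{1\},\quad\chi'\in\mathfrak B^{j'}.$$
Choose $j'=j$ whenever $\psi\notin\mathfrak B^j$. Put $z=[\chi]$ and $y=[\chi']$; both have lower weight. By (2), we can write $r(a')=\sum a'_1\otimes a'_2$ with homogeneous factors in $\mathbb Z[q]A_{j'}$. Then
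$$([\varphi],[\psi])=(a\otimes z,\ r(a')r(y))=\sum\ \sum_{c\in S_j}q^{-(|a'_2|,|c|)}\,(a,a'_1c)\,(z,a'_2y_c).\tag{7}$$
The exponent of $q$ is nonnegative because $j,j'\in J$. The other two factors lie in $\mathcal O$, by Lemma 1, (6) and induction.

Suppose $j=j'$. By (6), only $c=1$ contributes modulo $q$. By (5), only $|a'_2|=0$ then contributes. So (7) is congruent to $(a,a')(z,y)$, and hence to $\delta_{aa'}\delta_{\chi\chi'}=\delta_{\varphi\psi}$.

Suppose $j\ne j'$. Then $\psi\in\mathfrak B^j$, so $\psi\ne\varphi$. For weight reasons, only terms with $a'_1\otimes a'_2=1\otimes a'$ and $|c|=|a|$ contribute to (7).

- If $(j,j')<0$, the exponent of $q$ in these terms is positive.
- If $(j,j')=0$, variables of colours $j$ and $j'$ commute. So $\psi\in\mathfrak B^j$ forces $\chi'\in\mathfrak B^j$, and $y_c\in q\Lambda$ by (6).

In both cases (7) lies in $q\mathcal O$.

*Step 3: adjointness at a real vertex.* This is Kashiwara's argument. Let $i\in R$, $y\in\Lambda_{\nu-i}$ and $z\in\Lambda_\nu$. Write $y=\sum\theta_i^{(n)}y_n$ and $z=\sum\theta_i^{(n)}z_n$ as in §2.2. We have $z_n=(1-\tilde f_i\tilde e_i)\tilde e_i^{\,n}z\in\Lambda$, and likewise $y_n\in\Lambda$.

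Put $q_i=q^{(i,i)/2}$. For $u,u'\in\ker\partial_i$, repeated use of $(\theta_ig,g')=\tau_i(g,\partial_ig')$ gives
$$(\theta_i^{(m)}u,\theta_i^{(n)}u')=\delta_{mn}\kappa_n(u,u'),\qquad\kappa_n=\frac{\tau_i^n\,q_i^{-n(n-1)/2}}{[n]_{q_i}!}\in1+q\mathcal O.$$
Thus
$$(\tilde f_iy,z)=\sum_n\kappa_{n+1}(y_n,z_{n+1}),\qquad(y,\tilde e_iz)=\sum_n\kappa_n(y_n,z_{n+1}).$$
The pairings on the right are taken in lower weights, so they lie in $\mathcal O$. Hence
$$(\tilde f_iy,z)\equiv(y,\tilde e_iz)\pmod{q\mathcal O}.\tag{8}$$

*Step 4: conclusion.* For each label $\varphi$ of weight $\nu$, define $g_\varphi$ as follows. If $e_i\varphi\ne0$ for some $i\in R$, choose one such $i$ and put $g_\varphi=\tilde f_i[e_i\varphi]$. Otherwise put $g_\varphi=[\varphi]$; in this case $\varphi$ starts with a variable, by (K2) and (3).

By Lemma 5, $g_\varphi\equiv[\varphi]$ modulo $q\Lambda_\nu$. By Nakayama's lemma, the $g_\varphi$ generate $\Lambda_\nu$.

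If $\varphi$ is of the first kind, then (8) and induction give, for every $\psi$,
$$(g_\varphi,g_\psi)\equiv([e_i\varphi],[e_i\psi])\equiv\delta_{\varphi\psi}\pmod{q\mathcal O}.$$
If both labels are of the second kind, Step 2 gives the same congruence. So the form takes values in $\mathcal O$ on $\Lambda_\nu$. We may therefore replace each $g_\varphi$ by $[\varphi]$ in these congruences. ∎

## 5. Proof of Theorem A

By Proposition 6, the family $([\varphi])_{\varphi\in\mathfrak B}$ is linearly independent. Together with Lemma 5(2), this proves everything except the last sentence of the theorem.

Suppose now that the datum comes from $Q$. We use two facts.

- Under Bozec's isomorphism $U_{\mathcal A}\cong\mathcal K(Q)$, the bar involution is Verdier duality $\mathbb D$, and the geometric pairing is one of the forms of §2.1 [Bo1, §2]. Bozec's conventions differ from those of [LL] by a Fourier transform along the loops, which preserves simple perverse sheaves.
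- The set $\mathcal P(Q)$ is stable under $\mathbb D$. For $P,P'\in\mathcal P(Q)$, the geometric pairing satisfies $(P,P')\in\delta_{P',\mathbb DP}+q\mathbb N[[q]]$ [Lu1, §8.1.10].

Write $P\in\mathcal P(Q)$ as $\sum c_\varphi[\varphi]$ with $c_\varphi\in\mathcal A$. Let $m$ be the smallest exponent of $q$ occurring in the $c_\varphi$. By Proposition 6, the coefficient of $q^{2m}$ in $(P,P)$ is a nonzero sum of squares. Hence $m\ge0$.

The same argument applies to $\mathbb DP=\sum\overline{c_\varphi}[\varphi]$. So all $c_\varphi$ are integers, and $\mathbb DP=P$. Then $\sum c_\varphi^2=1$. As both sets are bases, we get $\mathcal P(Q)=\{\epsilon_\varphi[\varphi]:\varphi\in\mathfrak B\}$ for some signs $\epsilon_\varphi$.

Fix $\varphi$. Monomials in the $\theta_i^{(n)}$ and $x_{j,l}$ span $U_{\mathcal A}$, so $[\varphi]$ has a nonzero coefficient $c$ in some such monomial. As in Lemma 5(2), this monomial is the evaluation of a monomial in some $T_\alpha$.

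The Cartan datum of $\mathbf f_\alpha$ is symmetric. So Lusztig's positivity theorem [Lu1, Theorem 14.4.13] and Lemma 5(1) give $c\in\mathbb N[q,q^{-1}]$. The monomial is also the class of a semisimple complex, so $\epsilon_\varphi c\in\mathbb N[q,q^{-1}]$. Hence $\epsilon_\varphi=1$. ∎

Lemma 4 now gives the multiplication rule at every vertex with loops.

**Corollary 7.** *If $j$ has at least two loops, then $L_{j,l}\circ P$ is a simple perverse sheaf for every $P\in\mathcal P(Q)$. If $j$ has one loop, then for $\chi\in\mathfrak B^j$,*
$$s_\lambda\cdot[s_\mu\star\chi]=\sum_\rho c_{\lambda\mu}^{\rho}\,[s_\rho\star\chi],$$
*where the $c_{\lambda\mu}^\rho$ are the Littlewood–Richardson coefficients.*

## 6. Proof of Theorem B

Consider two data on $I$ with the same $R$ and the same values $(i,i')$ for $i\in R$. Suppose that $(j,j')=0$ implies $(j,j')'=0$ for $j,j'\in J$. Here primes mark objects attached to the second datum.

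The presentations give a surjection $\pi:U\to U'$ fixing the generators. For each family $\alpha$, the rule $X_k\mapsto X_k$ is a substitution $\sigma:M_\alpha\to M'_\alpha$. Lemma 2 gives $\sigma(B_\alpha)\subset B'_\alpha$, and clearly
$$\pi(b(\mathbf a))=\sigma(b)(\pi\mathbf a).\tag{9}$$

(1) For equivalent data, $\pi$ and $\sigma$ are isomorphisms. They identify $S_j$ with the corresponding basis for the second datum, identify $B_\alpha$ with $B'_\alpha$, and preserve reducedness. So (9) gives $\pi(\mathbf B)=\mathbf B'$.

(3) Each $\pi(a_k)$ is either a one-vertex basis element for $Q'$ or a product of complete symmetric functions. The latter is a nonempty sum of Schur functions. Now apply (9), Lemma 5(1) and Theorem A.

(2) Part (1) and Theorem A show that (a) implies (b). Clearly (b) implies (c). To see that (c) implies (a), we read the following ranks from the presentation.

- In weight $3i$, the rank is $1$, $3$ or $4$ according as $i$ has no loop, one loop, or at least two loops.
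- For distinct $j,j'\in J$, the rank in weight $j+j'$ is $1$ if $(j,j')=0$, and $2$ otherwise.
- For $i\in R$ and $i'\ne i$, the rank in weight $ni+i'$ is $1+\min(n,-(i,i'))$.

For the last formula, the sum of these weight spaces over $n$ is the polynomial ring in left and right multiplication by $\theta_i$, modulo one homogeneous relation of degree $1-(i,i')$. The listed ranks determine the equivalence class of the datum. ∎

## 7. Proof of Theorem C

By Theorem A and the last assertion of Lemma 4, evaluation gives an isomorphism of vector spaces
$$\bigoplus_{(\alpha,b)\ \mathrm{reduced}}\ \bigotimes_{k\in F}U_{\alpha_k}\ \xrightarrow{\ \sim\ }\ U,\tag{10}$$
where $U_{\alpha_k}$ is the weight space of weight $\alpha_k$.

### 7.1. Quantum Borcherds algebras

The negative half $U^\circ$ of the quantum Borcherds algebra has generators $\theta_i$ and $x_j=x_{j,1}$, with the relations of §1.2 among them. The natural map $U^\circ\to U$ is injective, since $x_{j,l}\mapsto x_j^l$ defines a left inverse.

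We recall the construction in [JKK]. For $i\in R$, the operator $\tilde f_i$ is that of §2.2. For $j\in J$, the operator $\tilde f_j$ is left multiplication by $x_j$, because their divided powers at imaginary vertices are ordinary powers. The elements $\tilde f_{i_1}\cdots\tilde f_{i_n}1$ span an $\mathcal O$-lattice $L(\infty)$. Their classes form a basis of $L(\infty)/qL(\infty)$. Each class has a unique bar-invariant lift to $L(\infty)$ lying in the $\mathbb Q[q,q^{-1}]$-algebra generated by the $\theta_i^{(n)}$ and $x_j$. These lifts form the global basis $G$.

Evaluation at $\mathbf x=(x_{j_k}^{l_k})_k$ sends each $w(1)$, for $w$ a word for $\alpha$, to one of the spanning elements of $L(\infty)$. Every spanning element arises in this way. As in Lemma 2, it follows that
$$G=\{b(\mathbf x):\alpha\text{ a family},\ b\in B_\alpha\}.$$
Since $s_{km}(c)(\mathbf x)=c(\mathbf x)$, reduced pairs suffice. Distinct reduced pairs give distinct elements by (10). This proves the formula for $G$.

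The algebra $U^\circ$, its bar involution, its integral form and all the operators $\tilde f$ just described are independent of the entries $(j,j)$ for $j\in J$. Hence so is $G$. This proves the conjecture of Li and Lin.

Finally, given $Q$, form $Q'$ by adding a loop at every vertex of $J$. Write $B_{\mathrm{KS}}$ for the Kang–Schiffmann basis. Then
$$B_{\mathrm{KS}}(Q)=B_{\mathrm{KS}}(Q')=G(Q')=G(Q).$$
The first equality is the theorem of [LL, §6.3]. The second is the theorem of [KS], since $Q'$ has no isotropic vertex. The third was just proved. ∎

### 7.2. Quantum Borcherds–Bozec algebras

We first recall the definitions in [FHKK]. The primitive generator $y_{j,l}$ is obtained by subtracting from $x_{j,l}$ its orthogonal projection onto the span of products of the $x_{j,m}$ with $m<l$. It is bar-invariant, by a result of Bozec recalled in [FHKK, §2].

- If $(j,j)<0$, let $S'_j$ be the set of monomials in the $y_{j,l}$. By Lemma 1, $y_{j,l}\equiv x_{j,l}$ modulo $q\mathcal OA_j$.
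- If $(j,j)=0$, then $y_{j,l}=p_l/l$, where $p_l$ is the power sum. Let $S'_j$ consist of the products $\prod_l y_{j,l}^{m_l}/m_l!$.

In both cases $S'_j$ is an $\mathcal O$-basis of $\mathcal OA_j$.

Put $N_j=\sum_{l\ge1}x_{j,l}U$. Every $u\in U$ is uniquely $\sum_{a\in S'_j}au_a$ with $u_a\in N_j^\perp$. The operator $\tilde f_{j,l}$ replaces each $a$ in this sum by the element of $S'_j$ proportional to $y_{j,l}a$. The crystal lattice and global basis are defined as in §7.1, using the operators $\tilde f_i,\tilde f_{j,l}$ and the $\mathbb Q[q,q^{-1}]$-algebra generated by the $\theta_i^{(n)}$ and $y_{j,l}$.

Define labels $\mathfrak B'$ using $S'_j$ in place of $S_j$. Lemma 4 holds for them with the same proof. By (10), the elements $[\varphi]$, $\varphi\in\mathfrak B'$, form an $\mathcal O$-basis of $\Lambda$. The congruences of Lemma 5(3) hold for them by multilinearity.

By Lemma 4, the space $N_j$ has basis $\{[\psi]:\psi\in\mathfrak B\setminus\mathfrak B^j\}$. For $\chi\in\mathfrak B'^{\,j}$, the element $[\chi]$ is an $\mathcal O$-combination of elements labelled by $\mathfrak B^j$. So Proposition 6 shows that its orthogonal projection $u_\chi$ onto $N_j^\perp$ is congruent to $[\chi]$ modulo $q\Lambda$.

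The elements $au_\chi\equiv[a\star\chi]$, with $a\in S'_j$ and $\chi\in\mathfrak B'^{\,j}$, therefore form an $\mathcal O$-basis of $\Lambda$. By definition, $\tilde f_{j,l}$ maps this basis into itself.

Thus all the operators $\tilde f_i,\tilde f_{j,l}$ preserve $\Lambda$ and the set of classes of the $[\varphi]$, $\varphi\in\mathfrak B'$. Every such class of nonzero weight is the image of a class of smaller height: either $e_i\varphi\ne0$ for some $i\in R$, or $\varphi$ starts with a variable.

By induction and Nakayama's lemma, $\Lambda$ is the crystal lattice and these classes form the crystal basis. The $[\varphi]$ are bar-invariant and lie in the required $\mathbb Q[q,q^{-1}]$-algebra. So they form the global basis. ∎

In particular, the transition matrix from this global basis to $\mathbf B$ is block diagonal for the decomposition (10), and each block is a tensor product of one-vertex matrices. An isotropic variable of weight $lj$ contributes the character table of the symmetric group on $l$ letters. Indeed, in that case $S'_j=\{p_\mu/z_\mu\}$, and $s_\lambda=\sum_\mu\chi^\lambda(\mu)\,p_\mu/z_\mu$ [Mac, I.7].
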